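# On Gaussian and non-Gaussian fluctuations of graphex processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes the fluctuations of the number of nodes, the degree counts and other local statistics of a graphex process. Consider any integrable loopless graphon for which the number of nodes has finite variance. We show that these statistics satisfy a joint functional central limit theorem if and only if an explicit Lindeberg condition holds. When the condition fails, a few hubs account for everything that is not Gaussian, and under a weak additional assumption all limit laws are infinitely divisible. As an application, we settle in the power-law regime a conjecture of Caron, Panero and Rousseau on the number of nodes of degree $j$. Under their assumptions this number is asymptotically normal if the sparsity index satisfies $\sigma<2/3$, and it need not be if $\sigma\ge 2/3$. Normality holds for all $\sigma\in(0,1]$ once their two-sided bound on codegrees is replaced by a limit. For the model of Caron and Fox, we find a transition from Gaussian to stable limits at the second moment of the weights.

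## 1. Introduction

Statistical models for large networks are judged by simple summaries of the graphs they generate: how many nodes there are, how their degrees are distributed, and how often the neighbours of a node are linked. Graphex processes are exchangeable models in which these summaries can show sparsity, power laws and clustering at once. They were introduced by Caron and Fox (2017) and developed by Veitch and Roy (2015) and Borgs et al. (2018), on the basis of a representation theorem of Kallenberg (1990).

The parameter is a symmetric measurable function $W:\mathbb R_+^2\to[0,1]$, the graphon. Given a unit-rate Poisson process $(\theta_i,\vartheta_i)$ on $\mathbb R_+^2$, one draws independently, for $i\le j$,
$$Z_{ij}=Z_{ji}\sim\text{Bernoulli}\{W(\vartheta_i,\vartheta_j)\}.$$
The graph $\mathcal G_\alpha$ consists of the edges $\{i,j\}$ with $Z_{ij}=1$ and $\theta_i,\theta_j\le\alpha$, together with their endpoints. It has $N_\alpha$ nodes, of which $N_{\alpha,j}$ have degree $j$.

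Caron, Panero and Rousseau (2023), henceforth CPR, obtained the first-order behaviour of these counts and of the clustering coefficients. Tests and confidence intervals require their fluctuations, about which much less is known. In the sparse regime, CPR proved a central limit theorem (CLT) for $N_\alpha$ under regular variation, a two-sided bound on codegrees and a sixth-moment condition. They conjectured a CLT for $N_{\alpha,j}$ under similar assumptions. The difficulty is that nodes of small degree share neighbours of very large degree, so their contributions are strongly dependent.

Our main results are the following.

1. We give a necessary and sufficient condition for local statistics to satisfy a joint functional CLT. It needs no regular variation, monotonicity or bound on codegrees (Theorem 1).
2. Whether or not the condition holds, a local statistic is asymptotically a function of a few hubs plus an independent Gaussian variable (Theorem 2).
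3. When few four-cycles pass through nodes of small degree, the law of a local statistic is close to an explicit infinitely divisible law (Theorem 3).
4. We prove the conjectured CLT for $N_{\alpha,j}$ and find the exact range of power-law exponents for which the assumptions of CPR suffice (Theorem 6 and Proposition 7).
5. For the model of Caron and Fox, we reduce six moments to two and obtain stable limits below two. With generalised gamma weights, the empirical degree distribution fluctuates as if the degrees were independent (Propositions 9 and 10).

Section 2 sets out the notations and assumptions. Section 3 treats general graphons, Section 4 the infinitely divisible approximation, and Section 5 the conjecture. Earlier work is discussed in Section 6, and examples are given in Section 7. The technical lemmas are proved in the Appendix.

Limits are taken as $\alpha\to\infty$ unless stated otherwise. We write $x_\alpha\asymp y_\alpha$ if $x_\alpha=O(y_\alpha)$ and $y_\alpha=O(x_\alpha)$. Constants $C$ do not depend on $\alpha$ and may change from line to line. The same holds for $\varepsilon_K$, which tends to $0$ as $K\to\infty$. The subscript $\alpha$ is often dropped in proofs.

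## 2. Notations and Assumptions

### 2.1. Notations

Throughout, $0<\iint W(x,y)\,dx\,dy<\infty$ and $\int W(x,x)\,dx<\infty$. A loop adds one to the degree. Let
$$\mu(x)=\int_0^\infty W(x,z)\,dz,\qquad \nu(x,y)=\int_0^\infty W(x,z)W(y,z)\,dz .$$

For fixed $\alpha$, the triples $(\theta_i/\alpha,\vartheta_i,Z_{ii})$ with $\theta_i\le\alpha$ form a Poisson process $\eta$ on $(0,1]\times\mathbb R_+\times\{0,1\}$, whose intensity we denote by $\lambda$. We call the coordinates of a point its time, its type and its loop indicator $\chi$. A function $g$ of the type is also viewed as a function of the point, so that $\int g\,d\lambda=\alpha\int g(x)\,dx$. We write $\eta(g)=\sum_{x\in\eta}g(x)$ and $\hat\eta(g)=\eta(g)-\int g\,d\lambda$.

Let $G$ be the graph on all of $\eta$. Deleting its isolated points, those with neither a neighbour nor a loop, gives $\mathcal G_\alpha$. Let $d_x$ be the number of neighbours of $x$ other than itself. The *ego network* $\Gamma_x$ is the subgraph induced by $x$, called its centre, and these neighbours. A *score* is a measurable function $\varphi$ of an ego network.

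**Definition.** A *local statistic* of order $J$ is a sum $F_\alpha=\sum_{x\in\eta}\varphi(\Gamma_x)$ whose score

- depends only on the isomorphism class of $\Gamma_x$, with its centre and loops;
- is bounded by $1$ in absolute value and vanishes at isolated points;
- equals a constant $c$ whenever $d_x>J$.

Examples are $N_\alpha$ and $N_{\alpha,j}$. The local clustering coefficient of the nodes of degree $j$ is a ratio of two local statistics.

Let $G^z$ be the graph obtained by adding a point $z$ with independent edges. For a function $F$ of $G$, put $D_zF=F(G^z)-F(G)$. The *influence function* and the *residual* of $F$ are
$$f(z)=E(D_zF),\qquad R=F-EF-\hat\eta(f),\qquad\text{and we set }\tau^2=E(R^2).$$
We also write $\psi(z)=E\varphi(\Gamma_z)$, computed in $G^z$.

Set $m=\alpha\mu$, $n=\alpha\nu$ and $k=e^{-m/4}$. The weight $k$ singles out points of small degree. Define
$$H_\alpha(z)=\int W(z,x)k(x)\,\lambda(dx),\qquad A_\alpha=\int (m+\chi)k\,d\lambda,$$
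$$B_\alpha=\int H_\alpha^2\,d\lambda=\iint n(x,y)k(x)k(y)\,d\lambda^2,\qquad Q_\alpha=\iint n(x,y)^2k(x)k(y)\,d\lambda^2 .$$
Informally, $A_\alpha$ counts nodes of small degree, while $B_\alpha$ and $Q_\alpha$ count paths of length two and four-cycles joining two such nodes. Note that $\int H_\alpha\,d\lambda\le A_\alpha\le4EN_\alpha$. By Lemma A.2, every local statistic satisfies, with $C=C(J)$,
$$|f-\psi|\le CH,\qquad \int|\psi|\,d\lambda\le CA+|c|EN_\alpha,\tag{1}$$
$$\operatorname{var}(F)\le\int E(D_zF)^2\lambda(dz)\le C(EN_\alpha+B),\qquad \tau^2\le C(A+Q).\tag{2}$$

Random variables $S_\alpha$ are *asymptotically Gaussian at scale* $b_\alpha$ if $\operatorname{var}(S_\alpha)=O(b_\alpha^2)$ and, for every $\omega\in\mathbb R$,
$$E e^{i\omega(S_\alpha-ES_\alpha)/b_\alpha}-e^{-\omega^2\operatorname{var}(S_\alpha)/(2b_\alpha^2)}\to0 .$$
If $\operatorname{var}(S_\alpha)\asymp b_\alpha^2$, this is the usual CLT.

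### 2.2. Assumptions

Each result uses only some of the following assumptions.

**Assumption 1.** The quantity $s_\alpha^2=\sup_{\alpha'\le\alpha}\operatorname{var}(N_{\alpha'})$ is finite for all $\alpha$. There is $\delta_0>0$ such that $W(x,x)\le1/2$ whenever $\mu(x)\le\delta_0$.

The first part defines the natural scale of the process on $[0,\alpha]$. By (2), it holds for instance if $\int\mu^2<\infty$. The second part is void for graphs without loops. It also holds in the sparse setting of CPR, where $\mu$ is positive and non-increasing and $W(x,x)\to0$ as $x\to\infty$.

**Assumption 2.** $\nu(x,x)=o(\mu(x))$ as $\mu(x)\to0$.

This is weaker than the condition used by CPR for their laws of large numbers, which gives $\nu(x,x)\le C\mu(x)^{2a}$ for large $x$ and some $a>1/2$.

**Assumption 3.** The function $\mu$ is non-increasing, and its generalised inverse satisfies $\mu^{-1}(t)\sim t^{-\sigma}\ell(1/t)$ as $t\to0$, with $\sigma\in[0,1]$ and $\ell$ slowly varying.

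This is the basic assumption of CPR. They show that it implies $EN_\alpha\sim\alpha^{1+\sigma}\ell_\sigma(\alpha)$, where $\ell_\sigma=\Gamma(1-\sigma)\ell$ for $\sigma<1$, and $\ell_1$ is slowly varying with $\ell=o(\ell_1)$. They also show that
$$\frac{EN_{\alpha,j}}{EN_\alpha}\to p_j=\frac{\sigma\Gamma(j-\sigma)}{j!\,\Gamma(1-\sigma)}\qquad\text{if }0<\sigma<1.\tag{3}$$
For $\sigma=1$ they obtain $EN_{\alpha,1}\sim EN_\alpha$ and $EN_{\alpha,j}\sim\alpha^2\ell(\alpha)/\{j(j-1)\}$ for $j\ge2$.

**Assumption 4** (with exponent $p>2$). $\|W(x,\cdot)\|_p\le C\mu(x)$ for all $x$.

Since $\|W(x,\cdot)\|_1=\mu(x)$, the same bound then holds for all exponents in $[1,p]$. In particular $\nu(x,y)\le C\mu(x)\mu(y)$.

Besides Assumption 3, the sparse CLT of CPR uses the conditions
$$C_0\mu(x)\mu(y)\le\nu(x,y)\le C_1\mu(x)\mu(y)\quad\text{for large }x,y,\tag{4}$$
$$\int_0^\infty\prod_{i=1}^rW(x_i,y)\,dy\le\prod_{i=1}^rL(x_i)\mu(x_i)\quad\text{for }r\le6,\tag{5}$$
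where $C_0>0$, and $L$ is locally integrable, has a positive finite limit, and satisfies $\int L\mu<\infty$. For positive non-increasing $\mu$, condition (5) is equivalent to Assumption 4 with $p=6$. One direction is Hölder's inequality. For the other, take all $x_i$ equal, and use $\|W(x,\cdot)\|_6\le\mu(x)^{1/6}$ for bounded $x$.

## 3. Central limit theorems for general graphons

### 3.1. Statement of the results

The expected number of nodes of degree one attached to a point of type $z$ is
$$h_\alpha(z)=\alpha\int_0^\infty W(z,x)\{1-W(x,x)\}e^{-\alpha\mu(x)}\,dx .$$
This single function decides whether the fluctuations are Gaussian. We consider finite sums
$$S_\alpha=\sum_l a_lF^l_{t_l\alpha},\tag{6}$$
where $a_l\in\mathbb R$, $t_l\in(0,1]$ and the $F^l$ are local statistics, with constants $c_l$.

**Theorem 1 (Lindeberg–Feller theorem).** *Under Assumption 1, the following are equivalent.*

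*(i) For every $\epsilon>0$,*
$$\frac{\alpha}{s_\alpha^2}\int_0^\infty h_\alpha(z)^2\,1_{\{h_\alpha(z)>\epsilon s_\alpha\}}\,dz\to0 .$$

*(ii) For every $t\in(0,1)$, $N_\alpha-N_{t\alpha}$ is asymptotically Gaussian at scale $s_\alpha$.*

*(iii) Every sum (6) is asymptotically Gaussian at scale $s_\alpha$.*

*If they hold, then for every local statistic and every $t_0\in(0,1)$, the processes $t\mapsto(F_{t\alpha}-EF_{t\alpha})/s_\alpha$ are tight in $D[t_0,1]$ as $\alpha\to\infty$, and all limit points are continuous Gaussian processes.*

If (i) holds and $s_\alpha=o(EN_{\alpha,j})$, Slutsky's lemma turns (iii) into a Gaussian approximation for the local clustering coefficient of the nodes of degree $j$.

The next theorem does not require (i). Choose any $L_\alpha$ with $L_\alpha=o(s_\alpha)$ and $s_\alpha=o(L_\alpha^2)$. The *hubs* are the points of $\eta$ in $T=\{H_\alpha>L_\alpha\}$. Let $\mathcal H$ be the graph they induce, including their times and types.

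**Theorem 2 (Reduction to hubs).** *Under Assumption 1, the expected number of hubs is $O(s_\alpha^2/L_\alpha^2)$. For every sum (6) and every $\omega$,*
$$E\Big[e^{i\omega\{S_\alpha-E(S_\alpha\mid\mathcal H)\}/s_\alpha}\,\Big|\,\mathcal H\Big]-\exp\Big\{-\frac{\omega^2E\operatorname{var}(S_\alpha\mid\mathcal H)}{2s_\alpha^2}\Big\}\to0\quad\text{in probability}.\tag{7}$$

The bound on the number of hubs can be made to grow arbitrarily slowly. The variance in (7) is deterministic, so the Gaussian part is asymptotically independent of the hubs.

### 3.2. Proof of Theorem 2

We first compare $A$ and $B$ with $s^2$. Two added points $x,y$ both have no neighbour in $\eta$ with probability $e^{-m(x)-m(y)+n(x,y)}\ge e^{-m(x)}e^{-m(y)}$. The Mecke formula therefore gives $\operatorname{var}(N_\alpha)\ge EN_\alpha$, and $s\to\infty$.

The influence function of $N_\alpha$ is $\psi+h_\alpha$, with $0\le\psi\le1$. By Lemma A.1(c),
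$$\int h_\alpha^2\,d\lambda\le\operatorname{var}(N_\alpha).\tag{8}$$
The set $\{x:W(x,x)>1/2\}$ has finite measure, and $\mu>\delta_0$ on it. Hence
$$H_\alpha\le8h_{\alpha/4}+C\alpha e^{-\alpha\delta_0/4}\min(1,\mu).\tag{9}$$
As $s_\alpha$ is non-decreasing, it follows that for every $t_0>0$,
$$EN_{t\alpha}+A_{t\alpha}+B_{t\alpha}=O(s_\alpha^2)\quad\text{uniformly in }t\in[t_0,1].\tag{10}$$
In particular $\lambda(T)\le B/L^2=O(s^2/L^2)$.

We may assume $\sum|a_l|\le1$. Fix $K\ge1/\min t_l$. In $F^l_{t_l\alpha}$, replace by $c_l$ the score of every point, isolated or not, with time at most $t_l$ and $m>K$. The error is a sum of scores $\varphi_l-c_l$ in the graph of size $t_l\alpha$, over centres whose expected number of neighbours in that graph exceeds $t_lK\ge1$. These scores vanish when the number of neighbours exceeds the order of $F^l$. By Lemmas A.1(a) and A.2 and by (A.1), the variance of the error is at most $\varepsilon_K(A_{t_l\alpha}+B_{t_l\alpha})$.

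Next, discard the terms whose centre is a hub. Their sum is bounded by the number of hubs, whose $L^2$ norm is $O(1+s^2/L^2)=o(s)$. What remains has the form
$$X=\sum_{x\in\eta\cap\Sigma}\varphi(\Gamma_x)+\eta(g),\qquad\Sigma=\{m\le K\}\setminus T.$$
Here $\varphi$ depends on the times, is bounded by $1$ and vanishes at isolated points. Also $|g|\le1_{\{m>K\}\setminus T}$, so $\int|g|\,d\lambda\le2EN_\alpha$. We have shown that
$$\limsup\operatorname{var}(S-X)/s^2\le\varepsilon_K.\tag{11}$$

By (10), Lemma A.4 applies with $b=s$ and gives (7) for $X$. Subtracting the conditional mean given $\mathcal H$ is an orthogonal projection that annihilates constants. So (11) allows us to let $K\to\infty$. ∎

### 3.3. Proof of Theorem 1

*(i) implies (iii).* By (9) and the monotonicity of $s_\alpha$, condition (i) also holds with $H_\alpha$ in place of $h_\alpha$. We can thus choose $L$ in Theorem 2 so that $\int_TH^2\,d\lambda=o(s^2)$.

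Let $X$ be as in Section 3.2. Adding a hub $z$ changes only the scores of its neighbours in $\Sigma$, so $|D_zE(X\mid\mathcal H)|\le2e^{K/4}H(z)$. Lemma A.1(a), applied to the graph $\mathcal H$, gives $\operatorname{var}E(X\mid\mathcal H)=o(s^2)$. By (11), $\operatorname{var}E(S\mid\mathcal H)=o(s^2)$ as well, and (iii) follows from (7).

Clearly (iii) implies (ii). The remaining assertions need a bound on increments.

*A bound on increments.* Conditionally on $\mathcal G_\alpha$ as an unlabelled graph, the times of its nodes are independent and uniform. Hence $u\mapsto\mathcal G_{\alpha e^{-u}}$ is a finite Markov chain in which each node is deleted at rate one. For a local statistic $F$ of order $J$, let
$$\widetilde F(G)=\sum_z\{F(G)-F(G-z)\}=\sum_x\Big[\varphi(\Gamma_x)+\sum_{z\in\Gamma_x,\,z\ne x}\{\varphi(\Gamma_x)-\varphi(\Gamma_x-z)\}\Big].$$
This is $2J+3$ times a local statistic of order $J+1$. Put $Y(u)=(F_{\alpha e^{-u}}-EF_{\alpha e^{-u}})/s_\alpha$, and define $\widetilde Y$ from $\widetilde F$ in the same way. Dynkin's formula gives
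$$Y(u)=Y(0)+M(u)-\int_0^u\widetilde Y(v)\,dv,\tag{12}$$
where $M$ is a martingale whose bracket grows at rate $s_\alpha^{-2}\sum_z\{F(G)-F(G-z)\}^2$, evaluated at the current graph.

By the Mecke formula, (2) and (10), the mean of this rate is bounded on compact sets of $u$, for large $\alpha$. So is $E\widetilde Y(u)^2$. Therefore, for $\delta\le1$,
$$E\{Y(u+\delta)-Y(u)\}^2\le C\delta.\tag{13}$$

*(ii) implies (i).* Fix $\epsilon>0$. Let $U=\{h_\alpha>\epsilon s\}$ and $\Lambda=s^{-2}\int_Uh_\alpha^2\,d\lambda$. By (8), $\Lambda\le1$ and $\lambda(U)\le\epsilon^{-2}$.

Fix $\delta\in(0,1/2)$, and let $V$ be $N_\alpha-N_{(1-\delta)\alpha}$, centred and divided by $s$. Let $g=h_\alpha1_U/s$ at points with time greater than $1-\delta$, and $g=0$ elsewhere. Since $\eta(g)$ is independent of $N_{(1-\delta)\alpha}$, Lemma A.1(c) gives
$$E\{V\eta(g)\}\ge\delta\Lambda,\qquad\text{while}\qquad E\eta(g)^2=\int g^2d\lambda+\Big(\int g\,d\lambda\Big)^2\le(1+\epsilon^{-2})\delta\Lambda .$$
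We also have $P\{\eta(g)>0\}\le\delta\epsilon^{-2}$. By the Cauchy–Schwarz inequality,
$$\frac{\delta\Lambda}{1+\epsilon^{-2}}\le E\big(V^21_{\{\eta(g)>0\}}\big)\le\delta^{3/2}\epsilon^{-2}+E(V^2-\delta^{1/2})_+ .$$
By (ii), the limit points of $V$ are Gaussian, and second moments converge along with the laws. By (13) their variances are at most $C\delta$. Since $(y^2-\delta^{1/2})_+\le y^4\delta^{-1/2}$, the last term has upper limit at most $C\delta^{3/2}$. Thus $\limsup\Lambda\le C\delta^{1/2}$ with $C$ independent of $\delta$, which proves (i).

*Tightness.* Assume (iii). Let $I=\int_u^{u+\delta}|\widetilde Y(v)|\,dv$, so that $EI^2\le C\delta^2$. Doob's inequality for the submartingale $(|M(v)-M(u)|-2\epsilon)_+$, together with (12), gives
$$\epsilon\,P\Big\{\sup_{u\le v\le u+\delta}|M(v)-M(u)|>3\epsilon\Big\}\le E\big(|Y(u+\delta)-Y(u)|-\epsilon\big)_++E(I-\epsilon)_+ .$$
By (iii) and (13), the first term on the right has upper limit at most $C\delta^2/\epsilon^3$. The second is at most $C\delta^2/\epsilon$. Hence
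$$\limsup P\Big\{\sup_{u\le v\le u+\delta}|Y(v)-Y(u)|>4\epsilon\Big\}\le C_\epsilon\delta^2 .$$
Summing over $O(1/\delta)$ intervals and letting $\delta\to0$ proves tightness with continuous limits. These are Gaussian by (iii). ∎

## 4. Infinitely divisible limits

### 4.1. Statement of the results

We now identify the non-Gaussian part. We also allow scales smaller than $s_\alpha$, because cancellations can make the variance of a statistic much smaller than that of $N_\alpha$.

**Theorem 3.** *Let $F_\alpha$ be a local statistic of fixed order, whose score may depend on $\alpha$. Let $b_\alpha\to\infty$ satisfy*
$$A_\alpha+|c|EN_\alpha=O(b_\alpha^2),\qquad B_\alpha=o(b_\alpha^4),\qquad Q_\alpha=o(b_\alpha^2).\tag{14}$$
*Then, for every $\omega$,*
$$Ee^{i\omega(F_\alpha-EF_\alpha)/b_\alpha}-\exp\Big\{-\frac{\omega^2\tau_\alpha^2}{2b_\alpha^2}+\int\Big(e^{i\omega f_\alpha/b_\alpha}-1-\frac{i\omega f_\alpha}{b_\alpha}\Big)d\lambda\Big\}\to0 .\tag{15}$$
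*In particular, every limit law of $(F_\alpha-EF_\alpha)/b_\alpha$ along a subsequence is infinitely divisible.*

**Corollary 4.** *Assume (14) and $\operatorname{var}(F_\alpha)=O(b_\alpha^2)$. Then $F_\alpha$ is asymptotically Gaussian at scale $b_\alpha$ if and only if*
$$\int f_\alpha^2\,1_{\{|f_\alpha|>\epsilon b_\alpha\}}\,d\lambda=o(b_\alpha^2)\quad\text{for every }\epsilon>0.\tag{16}$$

**Corollary 5.** *Under Assumptions 1 and 2, (15) holds for every local statistic with $b_\alpha=s_\alpha$. The conditions of Theorem 1 are then equivalent to $N_\alpha$ alone being asymptotically Gaussian at scale $s_\alpha$.*

### 4.2. Proofs

**Proof of Theorem 3.** Fix $K\ge1$. Let $T=\{H>K\}$ and $\Sigma=\{m\le K\}\setminus T$, and let $\mathcal H$ be the graph induced on $\eta\cap T$. Let $F^\Sigma$ be the sum of the scores with centre in $\Sigma$, with influence function $f^\Sigma$ and residual $R^\Sigma$.

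We have $\lambda(T)\le A/K$. Lemma A.2 for $F-F^\Sigma$, together with (A.1), gives
$$E(R-R^\Sigma)^2\le C\lambda(T)+\varepsilon_KA+CQ\le\varepsilon_Kb^2+o(b^2).\tag{17}$$
We may therefore study $U=\hat\eta(f)+R^\Sigma$ in place of $F-EF$.

Consider first $\Phi=E(F^\Sigma\mid\mathcal H)$ as a function of $\mathcal H$. Its influence function is $f^\Sigma$ restricted to $T$, so its residual is $E(R^\Sigma\mid\mathcal H)$. For $z,z'\in T$, only common neighbours in $\Sigma$ contribute to the second difference:
$$|D_{z'}D_z\Phi|\le4\int_\Sigma W(x,z)W(x,z')\,\lambda(dx).$$
By Lemma A.1(b), the second moment of $E(R^\Sigma\mid\mathcal H)$ is at most $16e^{K/2}Q=o(b^2)$. Thus
$$E(U\mid\mathcal H)=\hat\eta(f1_T)+o(b)\quad\text{in }L^2.\tag{18}$$

Up to an $\mathcal H$-measurable term, $U$ equals $F^\Sigma+\eta(g)$ with $g=(f-f^\Sigma)1_{T^c}$. By Lemma A.2, $|f|$ and $|g|$ are at most $|\psi|+CH$. So they are bounded on $T^c$, and by (1) their integrals are $O(b^2)$. Moreover $\int_{T^c}H^2d\lambda\le KA$. Lemma A.4 therefore applies with $L=K$.

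By (18) and the orthogonality in Lemma A.1(c),
$$E\operatorname{var}(U\mid\mathcal H)=\int_{T^c}f^2d\lambda+E(R^\Sigma)^2+o(b^2).$$
Conditioning on $\mathcal H$, we obtain
$$Ee^{i\omega U/b}=Ee^{i\omega\hat\eta(f1_T)/b}\,\exp\Big[-\frac{\omega^2}{2b^2}\Big\{\int_{T^c}f^2d\lambda+E(R^\Sigma)^2\Big\}\Big]+o(1).$$
The first factor is the exponential of the integral in (15) restricted to $T$. The integral over $T^c$ equals $-\omega^2\int_{T^c}f^2d\lambda/(2b^2)+o(1)$, because $\int_{T^c}|f|^3d\lambda=O(b^2)$. Letting $K\to\infty$ and using (17) proves (15). Finally, weak limits of infinitely divisible laws are infinitely divisible. ∎

**Proof of Corollary 4.** We have $\operatorname{var}(F)=\int f^2d\lambda+\tau^2$. By (15), $F$ is asymptotically Gaussian if and only if, for all $\omega$,
$$\exp\int\Big(e^{i\omega f/b}-1-\frac{i\omega f}{b}+\frac{\omega^2f^2}{2b^2}\Big)d\lambda\to1 .$$
The integrand is $O(\min(|f/b|^2,|f/b|^3))$, so (16) is sufficient. For necessity, take the modulus at $\omega=1$. The function $\cos y-1+y^2/2$ is non-negative, and is at least a positive multiple of $y^2$ on $\{|y|>\epsilon\}$. ∎

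**Proof of Corollary 5.** Since $n(x,y)^2\le n(x,x)n(y,y)$,
$$Q_\alpha\le8B_{\alpha/2}\,\sup_x\alpha\nu(x,x)e^{-\alpha\mu(x)/4}.$$
The supremum tends to $0$, by Assumption 2 and the bound $\nu(x,x)\le\mu(x)$. So (14) follows from (10). For $N_\alpha$ we have $|f-h_\alpha|\le1$, hence (16) is equivalent to condition (i) of Theorem 1. ∎

## 5. CLT for $N_{\alpha,j}$ (sparse case)

### 5.1. Statement of the results

**Theorem 6.** *Let Assumption 3 hold, and let Assumption 4 hold with some $p>2$. For every $j\ge1$,*
$$\frac{N_{\alpha,j}-EN_{\alpha,j}}{\sqrt{\operatorname{var}(N_{\alpha,j})}}\to\mathcal N(0,1)\tag{19}$$
*in each of the following cases.*

*(a) $0<\sigma<1-2/p$.*

*(b) $0<\sigma\le1$ and $\nu(x,y)/\{\mu(x)\mu(y)\}\to\gamma>0$ as $\min(x,y)\to\infty$. In this case $\operatorname{var}(N_{\alpha,j})\sim\gamma\sigma^2(EN_{\alpha,j})^2/\alpha$.*

*(c) $\sigma=0$, $A_\alpha\to\infty$ and $A_\alpha=O(\lambda\{1<m\le2\})$.*

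The range in (a) cannot be enlarged within the power-law regime.

**Proposition 7.** *Let $p>2$, $1-2/p\le\sigma<1$ and $j\ge1$. There is a loopless graphon satisfying Assumptions 3 and 4 and condition (4) for which (19) fails.*

Taking $p=6$ answers the conjecture for $0<\sigma<1$: *the assumptions of the sparse CLT of CPR imply (19) if and only if $\sigma<2/3$.* The restriction disappears if (4) is strengthened to a limit, or if (5) holds for all orders $r$.

**Remark 8.** Case (c) covers $W(x,y)=e^{-x-y}$. Some condition is needed when $\sigma=0$. Take $W(x,y)=\mu(x)\mu(y)/\int\mu$, with $\mu=2^{-5^i}$ on $(i-1,i]$. Then $EN_{\alpha,j}\to0$ along $\alpha=4^{5^i}$, so (19) fails.

### 5.2. Proof of Theorem 6

Let $F$ be $N_{\alpha,j}$ or $N_\alpha$. Let $\bar\psi_1$ be the function $\psi_1$ of Lemma A.5, averaged over the loop indicator. Then $|\bar\psi_1|\le Ck$ and
$$f(z)-\psi(z)=\alpha\int_0^\infty W(z,x)\bar\psi_1(x)\,dx.\tag{20}$$
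With $\pi_j(y)=e^{-y}y^j/j!$, we have
$$m\bar\psi_1=O(W(x,x))+\begin{cases}j\pi_j(m)-(j+1)\pi_{j+1}(m)&\text{for }N_{\alpha,j},\\ \pi_1(m)&\text{for }N_\alpha.\end{cases}\tag{21}$$
Also $\int\pi_j(m)\,dx=EN_{\alpha,j}/\alpha+O(1)$. Put $e_\alpha=EF/\alpha$. If $\sigma\in(0,1]$, then (3) and its analogue for $\sigma=1$ give
$$\int m\bar\psi_1\,dx\sim\sigma e_\alpha,\qquad\int m|\bar\psi_1|\,dx=O(e_\alpha),\qquad e_\alpha=\alpha^{\sigma+o(1)}.\tag{22}$$
So far only Assumption 3 has been used.

Now let $F=N_{\alpha,j}$, for which $c=0$, and let $b^2=\operatorname{var}(F)$. The bound $\nu(x,y)\le C\mu(x)\mu(y)$ gives $B\le CA^2/\alpha$. By Cauchy–Schwarz and dominated convergence, it also gives
$$Q\le C\alpha^4\Big(\int\mu^2k\,dx\Big)^2\le CA\int\mu\,m^2k\,dx=o(A).\tag{23}$$
Corollary 4 thus applies as soon as $b\to\infty$ and $A=O(b^2)$.

By (20), Minkowski's inequality and Assumption 4, the norm of $f-\psi$ in $L^p(dz)$ is at most $C\int m|\bar\psi_1|\,dx$. As $|\psi|\le1$, condition (16) holds if
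$$\alpha\Big(\int m|\bar\psi_1|\,dx\Big)^p=o(b^p).\tag{24}$$

*Cases (a) and (c).* If $0<\sigma<1$, then
$$\lambda\{1<m\le2\}=\alpha\{\mu^{-1}(1/\alpha)-\mu^{-1}(2/\alpha)\}\asymp EN_\alpha .$$
So in both cases $A\to\infty$ and $A=O(\lambda\{1<m\le2\})$.

By symmetry of $W$, $\iint W(x,y)\psi_1(x)\psi_1(y)\,d\lambda^2\ge-\int m\psi_1^2\,d\lambda$. Lemma A.5 with $\phi=1_{\{j\}}$ and (23) then give
$$b^2\ge\tau^2\ge\int\{\operatorname{var}\phi(X_x)-m(x)\psi_1(x)^2\}\,\lambda(dx)-o(A).$$
Since $\operatorname{cov}\{\phi(X_x),X_x\}=m\psi_1$, the integrand is the residual variance in the linear regression of $\phi(X_x)$ on $X_x$. For either value of $\chi$, it is continuous and strictly positive in $m>0$. Hence
$$A=O(b^2).\tag{25}$$
The left side of (24) is $O(\alpha^{1-p}A^p)$, so (24) holds if $A=o(\alpha^{2-2/p})$. This is the case, because $A\le\alpha^{1+\sigma+o(1)}$.

*Case (b).* Types in a bounded set contribute an exponentially small amount to (20). So (22) gives
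$$\int(f-\psi)^2d\lambda=\alpha^3\iint\nu(x,y)\bar\psi_1(x)\bar\psi_1(y)\,dx\,dy\sim\gamma\sigma^2\alpha e_\alpha^2 .$$
Each of $A$, $\tau^2$ and $\int\psi^2d\lambda$ is $O(EN_\alpha)=o(\alpha e_\alpha^2)$. Therefore $b^2\sim\gamma\sigma^2\alpha e_\alpha^2$. Condition (24) follows from (22) and $p>2$. ∎

### 5.3. Proof of Proposition 7

A new point creates nodes of degree $j$ and also destroys them. We make the two effects cancel along a sequence of sizes, and then add a few hubs.

*Cancellation.* For $x>1$ let $u(x)=(2x)^{-1/\sigma}$. The function $\Psi(y)=y\{\pi_{j-1}(y)-\pi_j(y)\}$ is positive on $(0,j)$ and negative on $(j,\infty)$, and $|\Psi(y)|\le Cye^{-y/2}$.

Take $r\ge2$ and $a_0\in(0,1)$, and let $I_i=(r^i,r^{i+1}]$ for $i\ge0$. Put $a(x)=1$ on $I_i$ for even $i$, and $a(x)=a_0$ for odd $i$. Define the continuous function
$$\Theta(\alpha)=\int_1^\infty a(x)\Psi(\alpha u(x))\,dx .$$
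If $\alpha u(r^i)=j$ with $i\ge1$, then $\Theta(\alpha)=r^i\int_{r^{-i}}^\infty a(r^iv)\Psi(jv^{-1/\sigma})\,dv$. The function $v\mapsto\Psi(jv^{-1/\sigma})$ is integrable, negative on $(0,1)$ and positive on $(1,\infty)$. For $r$ large and $a_0$ small, this value of $\Theta$ is therefore positive for all even $i$ and negative for all odd $i$. Fix such $r$ and $a_0$. Then $\Theta$ has arbitrarily large zeros.

Choose zeros $\alpha_1<\alpha_2<\cdots$ and let $P_l=\{x:1/4\le\alpha_lu(x)\le1/2\}$, a set of measure $\asymp\alpha_l^\sigma$. We take $\alpha_1$ so large, and the sequence so sparse, that $\alpha_1^{1/p-1}\le1/2$, the $P_l$ are disjoint subsets of $(1,\infty)$, and
$$\sum_{l'\ne l}\int_{P_{l'}}|\Psi(\alpha_lu(x))|\,dx\le1\quad\text{for all }l.\tag{26}$$
This is possible because a term with $l'>l$ is $O(\alpha_l\alpha_{l'}^{\sigma-1})$, while a term with $l'<l$ tends to $0$ as $\alpha_l\to\infty$.

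*The graphon.* On $[0,1]$ let $q_l(z)=\alpha_l^{1/p}(1_{\{z\le1/\alpha_l\}}-1/\alpha_l)$. Put $g_x=1+q_l$ for $x\in P_l$, and $g_x=1$ for all other $x>1$. Each $g_x$ is a non-increasing probability density with $g_x\ge1/2$ and $\|g_x\|_p\le3$. Define a symmetric $W$ by
$$W(x,y)=\begin{cases}1,&x,y\le1,\\ a(x)u(x)g_x(y),&y\le1<x,\\ (1-a_0)\,u(x)u(y)\big/\int_{I_i}u,&x,y\in I_i,\ i\text{ odd},\end{cases}$$
with $W=0$ elsewhere and on the diagonal.

On $I_i$ we have $u/\int_{I_i}u\le2^{1/\sigma}$, and on $P_l$ we have $u\le1/(2\alpha_l)$. So $W\le1$. Moreover $\mu=u$ on $(1,\infty)$, while $\mu$ is non-increasing and at least $1$ on $(0,1]$. Thus Assumption 3 holds.

For $x>1$, the densities $W(x,\cdot)/\mu(x)$ are bounded in $L^p$. For $x\le1$, $\|W(x,\cdot)\|_p\le\mu(x)^{1/p}\le\mu(x)$. This proves Assumption 4. Finally $\nu(x,y)\ge a_0^2\mu(x)\mu(y)/4$ for $x,y>1$, so (4) holds.

*Failure of (16).* Let $\alpha=\alpha_l$. By (20), (26) and $\Theta(\alpha_l)=0$,
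$$f=c_lq_l+\tilde f\ \text{ on }[0,1],\qquad c_l=\int_{P_l}a\,\Psi(\alpha u)\,dx\asymp\alpha^\sigma,\qquad\int_0^1\tilde f^{\,2}dz=O(1).$$
Every possible neighbour $x$ of a type $z>1$ has $\mu(x)\ge r^{-1/\sigma}\mu(z)$. Hence $H$ is bounded on $(1,\infty)$, and (1) gives $\int_{z>1}f^2d\lambda=O(A)$. Since also $\tau^2=O(A)$,
$$b^2=\operatorname{var}(N_{\alpha,j})=O(\alpha^{2\sigma+2/p}+\alpha^{1+\sigma})=O(\alpha^{2\sigma+2/p}).$$

On the set $\{z\le1/\alpha\}$, which has $\lambda$-measure $1$, we have $c_lq_l\asymp\alpha^{\sigma+1/p}$. There, $\tilde f$ has norm $O(\alpha^{1/2})=o(\alpha^{\sigma+1/p})$ in $L^2(\lambda)$. So for some $\epsilon>0$ and all large $l$, $|f|>\epsilon b$ on a set of $\lambda$-measure at least $1/2$, and (16) fails.

The bound (25) was proved for every $\sigma\in(0,1)$. Corollary 4 therefore applies and shows that (19) fails. ∎

## 6. Related work and Discussion

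The closest work is CPR. Their sparse CLT for $N_\alpha$ rests on the second-order Poincaré inequality of Last, Peccati and Schulte (2016). They also prove CLTs for subgraph counts and, in the dense regime, for the number of nodes of degree at least $j$. We know of no earlier necessary condition, functional CLT or non-Gaussian fluctuation theorem for node or degree counts of graphex processes.

Naulet et al. (2017) bound the risk of a degree-based estimator of $\sigma$. Naulet, Rousseau and Caron (2021) identify the lack of CLTs for nonlinear functionals as an obstacle to the asymptotic normality of likelihood estimators. Proposition 10 below gives an asymptotically normal estimator, though not theirs.

Karlin (1967) proved CLTs for the analogous counts in infinite urn schemes, which are sums of independent terms after Poissonisation. Penrose (2018) treats degree counts for approximately homogeneous connection functions. Lunde and Lahiri (2026) prove CLTs for the degree distribution of rescaled graphon models, where typical degrees diverge. That hubs can destroy a CLT is known for hyperbolic random graphs: see Fountoulakis and Yukich (2020) for isolated vertices, and Hirsch, Owada and Tong (2026) for stable limits of subgraph functionals.

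Several of our tools are borrowed. Lemma A.1(a) is a form of the Poincaré inequality of Last, Nestmann and Schulte (2021). The cumulant method for random graphs goes back at least to Janson (1988). Expansions in connected diagrams were used for subgraph counts in random connection models by Liu and Privault (2023) and by Heerten, Hirsch and Otto (2023). The deletion chain of Section 3.3 is the sampling scheme of Veitch and Roy (2019), and the tightness argument follows an idea of Aldous (1989). The necessity argument in Corollary 4 is Feller's.

What removes the regularity assumptions is the choice of conditioning. Hubs are selected by their expected number of neighbours of small degree. The cumulant bound of Lemma A.3 then gives both conditional normality and the concentration of the conditional variance.

## 7. Examples of sparse and dense models

### 7.1. A dense graph with a limit that is not infinitely divisible

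Let $W=1$ on $[0,1]^2$ off the diagonal, and $W(x,y)=W(y,x)=1_{\{y\le(2-x)^3\}}$ for $y\le1<x<2$. Set $W=0$ elsewhere. If $y_*$ is the smallest type in $\eta$, then $N_\alpha=2\alpha-\alpha y_*^{1/3}+O_P(\alpha^{1/2})$. So $(2\alpha-N_\alpha)/\alpha^{2/3}$ converges to the law with tail $e^{-t^3}$. This tail is too light for a non-degenerate infinitely divisible law (Sato, 1999, Section 26). Here $\nu(x,x)=\mu(x)$, which shows that Assumption 2 cannot be dropped from the first assertion of Corollary 5.

### 7.2. A non-separable graph with power-law

CPR consider $W(x,y)=(x+y+1)^{-1-1/\sigma}$ with $0<\sigma<1$, to which their CLT does not apply. Here $\mu(x)=\sigma(x+1)^{-1/\sigma}$ and $W(z,x)\le-\mu'(x)$. Hence $h_\alpha\le1$ and $H_\alpha\le4$. Condition (i) of Theorem 1 holds trivially, and (2) gives $s_\alpha^2\asymp\operatorname{var}(N_\alpha)\asymp\alpha^{1+\sigma}$.

### 7.3. Model of Caron and Fox (2017)

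Let $\rho$ be a Lévy measure on $(0,\infty)$ with tail $\bar\rho$ and moments $\rho_i=\int w^i\rho(dw)$, where $\rho_1<\infty$. A point of type $x$ has weight $w=\bar\rho^{-1}(x)$. Points with weights $w$ and $v$ are linked with probability $1-e^{-2wv}$, and a loop has probability $1-e^{-w^2}$.

Suppose that $\bar\rho$ is regularly varying at $0$ with index $-\sigma$, where $0<\sigma\le1$. CPR show that Assumption 3 then holds, and their CLT for $N_\alpha$ requires $\rho_6<\infty$.

**Proposition 9.** *Suppose that one of the following holds.*

*(a) $\rho_2<\infty$. Set $\beta=2$ and let $\xi\sim\mathcal N(0,\rho_2)$.*

*(b) $\bar\rho(w)\sim c_0w^{-\beta}$ as $w\to\infty$, with $c_0>0$ and $1<\beta<2$. Let $\xi$ be centred stable with Lévy measure $c_0\beta w^{-1-\beta}dw$ on $(0,\infty)$.*

*Then, jointly for $F_\alpha=N_\alpha,N_{\alpha,1},N_{\alpha,2},\ldots$ and with the same $\xi$,*
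$$\alpha^{1-1/\beta}\Big(\frac{F_\alpha}{EF_\alpha}-1\Big)\to\frac{\sigma}{\rho_1}\,\xi\quad\text{in distribution}.$$

The common term $\xi$ cancels in the proportions $N_{\alpha,j}/N_\alpha$. Theorem 3 is fine enough to find what remains.

**Proposition 10.** *Let $\rho(dw)=w^{-1-\sigma}e^{-\tau_0w}dw/\Gamma(1-\sigma)$, with $0<\sigma<1$ and $\tau_0>0$. Put $p_{\alpha,j}=EN_{\alpha,j}/EN_\alpha$. For every $J$, the vector*
$$\sqrt{N_\alpha}\,\big(N_{\alpha,j}/N_\alpha-p_{\alpha,j}\big)_{j\le J}$$
*converges to a centred Gaussian vector with the multinomial covariance $p_i1_{\{i=j\}}-p_ip_j$. Moreover $\hat\sigma=1-2N_{\alpha,2}/N_{\alpha,1}$ satisfies*
$$\sqrt{N_{\alpha,1}}\,(\hat\sigma-\sigma)\to\mathcal N\big(0,(1-\sigma)(3-\sigma)\big).$$

### 7.4. Proofs of Propositions 9 and 10

We index points by their weights. The function $\mu$ is increasing and concave in the weight, with $\mu(v)\sim2\rho_1v$ as $v\to0$. Equation (20) becomes
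$$f(w)-\psi(w)=\alpha\int(1-e^{-2wv})\bar\psi_1(v)\,\rho(dv).\tag{27}$$

**Proof of Proposition 9.** Put $r_\alpha=\alpha^{1/\beta}$ and write $F-EF=\hat\eta(f-\psi)+\hat\eta(\psi)+R$.

In both cases $\nu(w,w)\le\int\min(1,2wv)^2\rho(dv)\le Cw^\beta$ for $w\le1$. As $\nu(w,w)\le\mu(w)$, we get $\nu(w,w)\le C\mu(w)^\beta$ for all $w$. Therefore
$$Q\le\alpha^4\Big\{\int\nu(w,w)k(w)\rho(dw)\Big\}^2\le C\alpha^{2-2\beta}(EN_\alpha)^2=\alpha^{4-2\beta+2\sigma+o(1)}.$$
On the other hand $e_\alpha^2r_\alpha^2=\alpha^{2\sigma+2/\beta+o(1)}$, and $\beta+1/\beta>2$. So $Q+EN_\alpha=o(e_\alpha^2r_\alpha^2)$. By (2), $\hat\eta(\psi)+R=o_P(e_\alpha r_\alpha)$. This step does not require $F$ to have finite variance.

Weights $v>(\log\alpha)^2/\alpha$ contribute $w\cdot o(1)$ to (27), uniformly in $w$, and $o(1)$ to the integrals in (22). For smaller $v$, the ratio $\alpha(1-e^{-2wv})/\{w\,m(v)\}$ is bounded, and it tends to $1/\rho_1$ uniformly over $w\le\alpha/(\log\alpha)^3$. By (22),
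$$f(w)-\psi(w)=\frac{\sigma e_\alpha}{\rho_1}\,w\,\{1+\epsilon_\alpha(w)\},$$
where $\epsilon_\alpha$ is uniformly bounded and tends to $0$ uniformly on that range of $w$.

Split $\hat\eta(w\epsilon_\alpha)$ at $w=Kr_\alpha$. The lower part has variance $o(r_\alpha^2)$, because $\alpha\int_{w\le Kr_\alpha}w^2\rho(dw)=O(r_\alpha^2)$. The upper part has $L^1$ norm at most $C\alpha\int_{w>Kr_\alpha}w\,\rho(dw)\le CK^{1-\beta}r_\alpha$. Letting $K\to\infty$ gives
$$\frac{F-EF}{e_\alpha r_\alpha}=\frac{\sigma}{\rho_1}\,\frac{\hat\eta(w)}{r_\alpha}+o_P(1).$$
Finally, $\hat\eta(w)$ is a centred subordinator at time $\alpha$. So $\hat\eta(w)/r_\alpha\to\xi$ by the classical limit theorems. ∎

**Proof of Proposition 10.** Here $\mu(v)=\{(\tau_0+2v)^\sigma-\tau_0^\sigma\}/\sigma$. The image of $\rho$ under $\mu$ is finite on $(1,\infty)$ and has a density proportional to $u^{-1-\sigma}\{1+O(u)\}$ on $(0,1]$. Also $\alpha\int v^2k(v)\rho(dv)=O(1)$, which bounds the effect of loops on the means. Integrating $1-e^{-\alpha u}$ and $\pi_j(\alpha u)$ gives, for some $C_*>0$,
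$$EN_\alpha=C_*\alpha^{1+\sigma}+O(\alpha),\qquad EN_{\alpha,j}=C_*p_j\alpha^{1+\sigma}+O(\alpha^\sigma).\tag{28}$$

Let $F=\sum_{j\le J}a_j(N_{\alpha,j}-p_{\alpha,j}N_\alpha)$ with $|a_j|\le1/2$, and set $a_j=0$ for $j>J$. This is a centred local statistic, which gives the score $\phi(d)=a_d-\sum_ja_jp_{\alpha,j}$ to a node of degree $d\ge1$.

We have $jp_j-(j+1)p_{j+1}=p_1p_j$. So by (21) and (28) the leading terms cancel, and $\int m\bar\psi_1\,d\rho=O(1)$. Furthermore
$$|\alpha(1-e^{-2wv})-w\,m(v)/\rho_1|\le C\alpha(w+w^2)v^2 .$$
Inserting this in (27) gives
$$|f(w)-\psi(w)|\le C(w+w^2).\tag{29}$$

As in the previous proof, $\nu(w,v)\le C\mu(w)\mu(v)$. Hence $B=O(A^2/\alpha)$ and (23) holds, so (14) is satisfied with $b^2=EN_\alpha$. By (29), $\int(f-\psi)^2d\lambda=O(\alpha)=o(b^2)$, which gives (16).

The double integral in Lemma A.5 equals $\int(f-\psi)\psi_1\,d\lambda=O(\alpha)$. Consequently
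$$\operatorname{var}(F)=\int\{\psi(x)^2+\operatorname{var}\phi(X_x)\}\lambda(dx)+o(b^2)=b^2\Big\{\sum_jp_ja_j^2-\Big(\sum_jp_ja_j\Big)^2+o(1)\Big\}.$$
The first assertion follows from Corollary 4, the Cramér–Wold device and $N_\alpha/EN_\alpha\to1$ in probability.

By (28), $1-2p_{\alpha,2}/p_{\alpha,1}=\sigma+O(1/\alpha)$, and $1/\alpha=o(1/b)$. The delta method gives the second assertion, with variance $4r(1+r)$ where $r=p_2/p_1=(1-\sigma)/2$. ∎

## 8. Conclusion

The local statistics of a graphex process have jointly Gaussian fluctuations exactly when no node is expected to carry too many nodes of degree one, in the sense of Lindeberg. Otherwise the departure from normality is due to a few hubs, and it is an explicit Poisson sum when four-cycles are rare. Two questions remain open. We do not know whether normality of $N_\alpha$ alone implies the Lindeberg condition without Assumption 2. We also have not treated scores that remain non-constant at large degrees, such as that of the average clustering coefficient.

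## Appendix A. Technical lemmas

In Lemmas A.1–A.3, $\eta$ may be any Poisson process with diffuse $\sigma$-finite intensity $\lambda$ on a Borel space, and $W$ any integrable symmetric connection function. We set $m(x)=\int W(x,z)\lambda(dz)$ and $n(x,y)=\int W(x,z)W(y,z)\lambda(dz)$, in agreement with Section 2.

We use two standard facts (Last and Penrose, 2017, Theorems 4.4 and 18.7). The first is the Mecke formula: for non-negative or absolutely integrable $u$, summing over distinct points,
$$E\sum_{x_1,\ldots,x_r\in\eta}^{\ne}u(x_1,\ldots,x_r,G)=\int Eu(x_1,\ldots,x_r,G^{x_1,\ldots,x_r})\,d\lambda^r .$$
The second is the Poincaré inequality $\operatorname{var}(F)\le\int E(D_zF)^2\lambda(dz)$ for square-integrable functions of $\eta$ alone.

**Lemma A.1.** *Let $F$ be an integrable function of $G$. In (b) and (c), assume that $\int E|D_zF|\,\lambda(dz)<\infty$.*

*(a) $\operatorname{var}(F)\le\int E(D_zF)^2\lambda(dz)$.*

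*(b) $\tau^2\le\iint E(D_{z'}D_zF)^2\lambda(dz)\lambda(dz')$.*

*(c) If $F$ is square integrable and $g\in L^1(\lambda)\cap L^2(\lambda)$, then $\operatorname{cov}\{F,\eta(g)\}=\int fg\,d\lambda$. Hence $R$ is orthogonal to $\hat\eta(g)$, and $\operatorname{var}(F)=\int f^2d\lambda+\tau^2$.*

*Proof.* (a) Truncating $F$ does not increase $|D_zF|$, so we may assume that $F$ is bounded. The Poincaré inequality gives
$$\operatorname{var}E(F\mid\eta)\le\int E\{E(D_zF\mid\eta)^2\}\,\lambda(dz).$$
Given $\eta$, expand $F$ in the orthonormal basis of products of standardised edge indicators. A product involving an edge at $z$ has the same coefficient in $F(G)$ and in $F(G)-F(G-z)$. Therefore
$$\operatorname{var}(F\mid\eta)\le\sum_{z\in\eta}\operatorname{var}\{F(G)-F(G-z)\mid\eta\}.$$
By the Mecke formula, the right side has mean $\int E\operatorname{var}(D_zF\mid\eta)\lambda(dz)$. Add the two bounds.

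(b) Applying (a) to $R$ gives $\tau^2\le\int\operatorname{var}(D_zF)\lambda(dz)$. Mark each point of $\eta$ by whether it is linked to $z$. Then $D_zF$ is a function of a graph of the same kind on the marked space, and (a) applies again.

(c) The covariance identity is the Mecke formula. Taking $g=f1_{\{|f|\le K\}}$ and letting $K\to\infty$ shows that $f\in L^2(\lambda)$. The rest follows. ∎

**Lemma A.2.** *Let $F=\sum_{x\in\eta}\varphi(\Gamma_x)$, with $|\varphi|\le2$ and $\int E|\varphi(\Gamma_z)|\lambda(dz)<\infty$. Suppose that $\varphi(\Gamma_x)$ vanishes for $x\notin\Sigma$, and is constant for $x\in\Sigma$ with $d_x>J$. Put $v=1_\Sigma\,P\{\mathrm{Poisson}(m)\le J\}^{1/2}$. Then $|f(z)-\psi(z)|\le4\int W(z,x)v(x)^2\lambda(dx)$ and, for a universal constant $C$,*
$$\int E(D_zF)^2\lambda(dz)\le C\Big\{\int E\varphi(\Gamma_z)^2\lambda(dz)+\int mv^2d\lambda+\iint n(x,y)v(x)v(y)\,d\lambda^2\Big\},$$
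$$\tau^2\le C\Big\{\int(m+m^2)v^2d\lambda+\iint n(x,y)^2v(x)v(y)\,d\lambda^2\Big\}.$$

*Proof.* Let $I_x$ indicate that $x\in\Sigma$ and that $x$ has at most $J$ neighbours in $\eta\setminus\{x\}$. Adding a point changes only the ego networks of its neighbours. Hence
$$|D_zF-\varphi(\Gamma_z)|\le4\sum_{x\in\eta}Z_{xz}I_x,\qquad|D_{z'}D_zF|\le4Z_{zz'}(I_z+I_{z'})+8\sum_{x\in\eta}Z_{xz}Z_{xz'}I_x .$$
Take first and second moments by the Mecke formula. For one added point, $EI_x=v(x)^2$. For two added points, $E(I_xI_y)\le v(x)v(y)$, by Cauchy–Schwarz and because adding a point cannot lower a degree. Integrate over $z$ and $z'$, and use Lemma A.1(b). ∎

The bounds (1) and (2) follow by taking $\Sigma$ to be the whole space, since
$$(1+m)\,P\{\mathrm{Poisson}(m)\le J\}^{1/2}e^{m/4}\ \text{ is bounded and tends to }0\text{ as }m\to\infty.\tag{A.1}$$
For the second part of (1), note that a point is a node with $d_x\le J$ with probability at most $C(m+\chi)k$.

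For a set $\Sigma$, write $H_\Sigma(z)=\int_\Sigma W(z,x)\lambda(dx)$.

**Lemma A.3 (Cumulants).** *Let $K,L\ge1$, and let $\Sigma\subset\{m\le K\}$ satisfy $H_\Sigma\le L$. For $i=1,\ldots,r$, where $r\ge1$, let $F_i=\sum_{x\in\eta\cap\Sigma_i}\varphi_i(\Gamma_x)$ with $\Sigma_i\subset\Sigma$ and $|\varphi_i|\le2$. Assume that*
$$a_i=\int_{\Sigma_i}\big(m(x)+1_{\{\varphi_i(\{x\})\ne0\}}\big)\lambda(dx)<\infty,$$
*where $\{x\}$ denotes the ego network without neighbours. Let $g$ be bounded and integrable. Then the joint cumulant $\kappa$ of $F_1,\ldots,F_r$ and $q\ge0$ copies of $\eta(g)$ exists, and, with $C=C(K,r,q)$,*
$$|\kappa|\le C\|g\|_\infty^q\Big\{a_1+L^{r-2}\int H_{\Sigma_1}(1+H_\Sigma)\,d\lambda\Big\}\le3C\|g\|_\infty^qL^{r-1}a_1 .$$

*Proof.* For $x\in\eta\cap\Sigma_i$ and a set $S$ of neighbours of $x$, not containing $x$, put
$$u_i(x,S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\varphi_i\big(G[S'\cup\{x\}]\big),$$
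where the induced subgraphs have centre $x$. Set $u_i(x,S)=0$ for all other pairs. Then $u_i(x,S)$ depends only on the graph induced on its *support* $S\cup\{x\}$. By Möbius inversion $F_i=\sum_{x,S}u_i(x,S)$, and $\sum_S|u_i(x,S)|\le2\cdot3^{d_x}$. Similarly, $\eta(g)$ is a sum of terms whose supports are single points.

Expand the product of any subfamily of the $r+q$ variables. Each term determines a partition of the factors into classes connected through overlapping supports. Different classes involve disjoint sets of points, so by the Mecke formula the expected sum for a given partition factorises over its classes. This is the relation between moments and cumulants. Hence $\kappa$ is the expected sum of the terms in which all $r+q$ supports are connected. The estimates below bound absolute values and apply to all subfamilies, so they also justify the expansion. (A subfamily of $q'$ copies of $\eta(g)$ alone gives $\int|g|^{q'}d\lambda<\infty$.)

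In a connected term, each of the $q$ single points lies in one of the first $r$ supports, and these $r$ supports are connected by themselves. Absorbing the polynomial factor $\{\sum_i(1+d_{x_i})\}^q$, we get
$$|\kappa|\le C\|g\|_\infty^q\,E\sum_{x_1,\ldots,x_r}\prod_{i=1}^r4^{d_{x_i}}.$$
The sum runs over centres $x_i\in\eta\cap\Sigma_i$ whose ego networks are connected through common vertices, and for which $d_{x_1}\ge1$ or $\varphi_1(\{x_1\})\ne0$. As $m\le K$ on $\Sigma$, the terms with all centres equal contribute at most $Ca_1$.

Otherwise there are $r'\in[2,r]$ distinct centres. Then $G$ contains a tree through them in which every leaf is a centre and every edge has a centre as an endpoint. Such a tree has fewer than $2r$ vertices. Sum over the finitely many labelled shapes, and apply the Mecke formula to the vertices of the tree. Each $d_{x_i}$ is then at most $2r$ plus a Poisson variable of mean at most $K$, and these variables are independent of the edges of the tree. By Hölder's inequality, each shape contributes at most $C$ times the integral of the product of $W$ over its edges.

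Fix a path of length one or two in the tree that joins $x_1$ to another centre and contains no third centre. Integrate out the vertices off this path, starting from the leaves. A centre contributes a factor at most $L$. Any other vertex is attached to a centre and contributes a factor at most $K$. There are $r'-2$ centres off the path. The path itself contributes at most $\int H_{\Sigma_1}d\lambda$ or $\int H_{\Sigma_1}H_\Sigma\,d\lambda$.

This proves the first inequality. The second follows from $\int H_{\Sigma_1}d\lambda\le a_1$. ∎

We now return to the setting of Section 2.

**Lemma A.4 (Conditional CLT).** *Fix $K\ge1$. Let $b\to\infty$ and $1\le L=o(b)$. Put $T=\{H>L\}$ and $\Sigma=\{m\le K\}\setminus T$, and let $\mathcal H$ be the graph induced on $\eta\cap T$. Let*
$$X=\sum_{x\in\eta\cap\Sigma}\varphi(\Gamma_x)+\eta(g),$$
*where $\varphi$ is any score bounded by $1$ that vanishes at isolated points, and $g$ vanishes on $T$. Both may depend on $\alpha$. Assume that*
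$$\|g\|_\infty=O(1),\qquad A+\int_{T^c}H^2d\lambda+\int|g|\,d\lambda=O(b^2),\qquad L^2B=o(b^4).$$
*Then (7) holds with $X$ and $b$ in place of $S_\alpha$ and $s_\alpha$.*

*Proof.* The graph $\mathcal H$ is finite, since $\lambda(T)\le A/L$. Condition on it, and mark each point of $\eta\setminus T$ with its set of neighbours in $\mathcal H$. The marked points form a Poisson process, and they are linked according to $W$. The ego network of $x$ in $G$ is determined by $\mathcal H$ and the marked ego network of $x$.

So Lemma A.3 applies conditionally, with $H_\Sigma\le e^{K/4}H\le e^{K/4}L$. The corresponding quantity $a_1$ is at most
$$\int_\Sigma\Big\{m(x)+\chi(x)+\sum_{z\in\eta\cap T}W(x,z)\Big\}\lambda(dx),$$
whose mean is at most $2e^{K/4}A$. The cumulants of $\eta(g)$ are the integrals of the powers of $g$, which are $O(b^2)$. By multilinearity, the conditional cumulant of $X$ of order $r\ge2$ is $O_P(L^{r-2}b^2)$. For $r\ge3$ this is $o_P(b^r)$. The method of moments gives (7) with the random variance $V=\operatorname{var}(X\mid\mathcal H)$ in place of its mean.

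It remains to show that $V-EV=o_P(b^2)$. Add a point $z\in T$ and condition on $\mathcal H^z$. Let $F^+$ and $F^-$ be the sums of the scores over $\Sigma$, computed with and without $z$. Then
$$D_zV=\operatorname{cov}\{F^+-F^-,\ F^++F^-+2\eta(g)\mid\mathcal H^z\}.$$
The score of $F^+-F^-$ vanishes outside the set $\Sigma_1$ of points of $\Sigma$ marked as neighbours of $z$. This set has measure $H_\Sigma(z)$, so that $a_1\le(K+1)H_\Sigma(z)$. Lemma A.3 gives $|D_zV|\le CLH(z)$. By Lemma A.1(a), $\operatorname{var}(V)\le CL^2B=o(b^4)$. ∎

**Lemma A.5 (Residual variance).** *Let $F$ be a local statistic with score $\phi(d_x+\chi(x))$. Let $X_x$ have the law of $\chi(x)+\mathrm{Poisson}(m(x))$. Put $\Delta\phi(d)=\phi(d+1)-\phi(d)$ and $\psi_1(x)=E\Delta\phi(X_x)$. Then $f(z)=\psi(z)+\int W(z,x)\psi_1(x)\lambda(dx)$. If $B<\infty$, then*
$$\tau^2=\int\operatorname{var}\phi(X_x)\,\lambda(dx)+\iint W(x,y)\psi_1(x)\psi_1(y)\,d\lambda^2+O\big(Q+\sqrt{AQ}\big).$$

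*Proof.* The expression for $f$ follows from the Mecke formula, which also gives
$$\operatorname{var}(F)=\int E\phi(X_x)^2\lambda(dx)+\iint\big\{E\phi(X_x+Z)\phi(X_y+Z)-\psi(x)\psi(y)\big\}\,d\lambda^2 .$$
Here $Z$ is an independent Bernoulli variable with mean $W(x,y)$. The Poisson parts of $X_x$ and $X_y$ are $P_0+P_1$ and $P_0+P_2$, where the $P_i$ are independent Poisson variables with means $t$, $m(x)-t$ and $m(y)-t$, and $t=n(x,y)$.

Let $E_t$ denote expectation for a general $t\in[0,n(x,y)]$. For bounded $u$ and $v$,
$$\frac{d}{dt}E_t\{u(X_x)v(X_y)\}=E_t\{\Delta u(X_x)\Delta v(X_y)\}.$$
All differences of $\phi$ vanish above $J$. By Cauchy–Schwarz and (A.1), a product of two such differences has expectation $O(k(x)k(y))$. Taylor's formula at $t=0$ thus shows that the second integrand equals
$$n\,\psi_1(x)\psi_1(y)+W\{\psi_1(x)\psi(y)+\psi(x)\psi_1(y)+\psi_1(x)\psi_1(y)\}+O\{(n^2+Wn)k(x)k(y)\},$$
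where $n$ and $W$ are evaluated at $(x,y)$. By Cauchy–Schwarz, the remainder integrates to $O(Q+\sqrt{AQ})$. Subtracting
$$\int f^2d\lambda=\int\psi^2d\lambda+2\iint W\psi(x)\psi_1(y)\,d\lambda^2+\iint n\,\psi_1(x)\psi_1(y)\,d\lambda^2$$
gives the result. ∎
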